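\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def \Q{{\mathbb Q}}
\def \F{{\mathbb F}}
\def \PP{{\mathbb P}}
\def \Ga{{\mathbb G}_{a}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\codim}{codim}

\title{Unirationality of Artin--Schreier pull-backs of an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
Throughout, $k$ denotes an algebraically closed field of characteristic $p>0$. A smooth projective surface $S$ over $k$ is unirational if there is a dominant rational map $\PP^{2} \dashrightarrow S$. It is supersingular if its Picard number $\rho(S)$ is equal to its second Betti number $b_{2}(S)$. The two notions are related by a theorem of Shioda.

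\vspace{0.2cm}
\noindent
\textbf{Theorem} (\cite{Sh1})
A smooth projective surface which is rationally dominated by a supersingular surface is supersingular. In particular, a unirational surface is supersingular.

\vspace{0.2cm}

Shioda conjectured that, conversely, a simply connected supersingular surface is unirational (\cite{Sh2}). Church found a product-quotient surface for which this is false (\cite{Ch}). An elliptic surface over $\PP^{1}$ with a section and a singular fiber is simply connected, and for these surfaces the conjecture is, to our knowledge, open. It holds for the K3 surfaces among them, by Rudakov and Shafarevich when $p=2$ (\cite{RS}) and by a recent theorem of Zou when $p$ is odd (\cite{Zo}). In Kodaira dimension one, the standard unirational examples are the surfaces which become rational after a base change (\cite{Kat}, see also \cite{Kl}) and the surfaces dominated by a supersingular Fermat surface (\cite{SK}).

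In this paper we prove Shioda's conjecture for the very general Artin--Schreier pull-backs of an elliptic surface, in every characteristic. By an elliptic surface we mean a smooth projective surface $X$ with a relatively minimal elliptic fibration $X \to \PP^{1}$ and a section. We fix a coordinate $t$ on $\PP^{1}$, write $E/k(t)$ for the generic fiber, and assume
\begin{center}
$(*)$ \quad $X$ has a singular fiber over some point $t \neq \infty$.
\end{center}
For a non-zero additive polynomial $A(z)=\sum a_{j}z^{p^{j}}$, let $X_{A}$ be the elliptic surface obtained by the base change $t=A(z)$. Let $c$ be transcendental over $k$ and let $\Omega$ be an algebraic closure of $k(c)$. The base change
$$w^{p}-w=ct$$
gives an elliptic surface $Y$ over $\Omega$, which we call the generic Artin--Schreier pull-back of $X$.

\vspace{0.2cm}
\noindent
\textbf{Theorem 4.1.}
For an elliptic surface $X$ satisfying $(*)$, the following are equivalent.
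\begin{description}
\item[(1)] $Y$ is unirational.
\item[(2)] $Y$ is supersingular.
\item[(3)] $\rank E(\Omega(w)) > \rank E(k(t))$.
\item[(4)] $X_{A}$ is unirational for every non-zero additive polynomial $A$ over every algebraically closed extension of $k$.
\end{description}

It follows that, for a given $X$, Shioda's conjecture holds for $X_{A}$ apart from at most countably many covers $t=A(z)$ (Corollary \ref{countable}). We do not settle the conjecture for the remaining covers, and so we do not settle it for all elliptic surfaces.

The main implication is $(3) \Rightarrow (4)$: one new section of $Y$ makes all the $X_{A}$ unirational. Such a section spreads out to a family of rational multisections of $X$, parametrized by a curve $B$. Zou also works with a moving family of rational multisections, which he obtains from Tate--Shafarevich twists and which is parametrized by a line. We have no control on the genus of $B$, so our family only shows that $X$ is uniruled. However, a connected fiber product of additive covers is still a rational curve. We can therefore add up the multisections along the fibers of a map $B \to \PP^{1}$, and the sums are rational multisections parametrized by a line. Sections of elliptic surfaces in Artin--Schreier extensions over finite fields have been studied by Pries and Ulmer (\cite{PU}).

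The theorem gives explicit unirational surfaces of arbitrarily large geometric genus. The simplest ones to write down are the following.

\vspace{0.2cm}
\noindent
\textbf{Corollary 4.6.}
Let $A \in k[z]$ be a non-zero additive polynomial. The following surfaces are unirational.
\begin{description}
\item[(1)] $A(z)^{2}=f(x,y)$, where $p=3$ and $f$ is a general cubic polynomial.
\item[(2)] $y^{2}=x^{3}+ax+b+A(z)^{4}$, where $p=5$ and $4a^{3}+27b^{2} \neq 0$.
\item[(3)] $A(z)y^{2}=g(x)$, where $p>2$ and $y^{2}=g(x)$ is a supersingular elliptic curve in Weierstrass form.
\end{description}

\section{Additive covers of the affine line}
This section collects what we need about additive polynomials. Let $K$ be an algebraically closed field of characteristic $p$ and put $\wp(w)=w^{p}-w$. Suppose $f_{1}, \dots , f_{n} \in K(z)$ are linearly independent over $\F_{p}$ modulo $\wp(K(z))$. By Artin--Schreier theory, the equations $\wp(w_{i})=f_{i}$ define a Galois extension of $K(z)$ whose group $\F_{p}^{n}$ acts by translating the $w_{i}$.

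\begin{lem} \label{AS}
Let $K_{0} \subseteq K$ be an algebraically closed subfield and let $A \in K_{0}[z]$ be a non-zero additive polynomial. If $\gamma \in K$ and $\gamma A(z) \in \wp(K(z))$, then $\gamma \in K_{0}$.
\end{lem}
\begin{proof}
Write $A=\sum_{j=0}^{m} a_{j}z^{p^{j}}$. Modulo $\wp(K(z))$ we have
$$\gamma A(z) \equiv \lambda z, \qquad \lambda = \sum_{j} (a_{j}\gamma)^{1/p^{j}}.$$
The order of any pole of an element of $\wp(K(z))$ is divisible by $p$, so $\lambda=0$. Now $\lambda^{p^{m}}=0$ is a non-trivial polynomial equation for $\gamma$ with coefficients in $K_{0}$.
\end{proof}

\begin{lem} \label{sub}
Let $A \in K[z]$ be a separable additive polynomial and put $t=A(z)$. The extension $K(z)/K(t)$ is Galois with group $H=\ker A$ and is unramified outside $t=\infty$. Each subextension of degree $p$ has the form $K(w)$ with $w^{p}-w=\gamma t$ and $\gamma \in K^{*}$.
\end{lem}
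\begin{proof}
The group $H$ has order $\deg A$ and acts on $z$ by translations, and the derivative of $A$ is a non-zero constant. This proves the first statement. Let $H' \subset H$ have index $p$. Its fixed field is generated by the additive polynomial $\prod_{h \in H'}(z-h)$. Let $w$ be a scalar multiple of this polynomial which maps $H$ onto $\F_{p}$. Then $w^{p}-w$ and $A$ are polynomials in $z$ of degree $|H|$ which vanish on $H$, so they are proportional.
\end{proof}

The minimal model of an elliptic fibration commutes with \'{e}tale base change. Hence $X_{A}$ inherits $(*)$ from $X$ when $A$ is separable, and so does $Y$. We will also use the classical description of the forms of the additive group.

\begin{prop}[\cite{Ru}] \label{form}
Let $L$ be a field and let $G \subseteq \Ga^{N}$ be a smooth connected closed subgroup of dimension one over $L$. Then $G$ becomes isomorphic to $\Ga$ over a finite purely inseparable extension of $L$.
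\end{prop}

\section{Mordell--Weil groups}
Here we compare the Mordell--Weil groups of $X$ and $Y$.

Fix a prime $l \neq p$. Let $W$ be a $\overline{\Q}_{l}$-representation of the absolute Galois group of $k(t)$. For a point $v \in \PP^{1}$, let $I_{v}$ be an inertia group at $v$ and let $I_{v}^{u}$ be its filtration in the upper numbering. The conductor exponent of $W$ at $v$ is
$$a_{v}(W) = \codim W^{I_{v}} + \int_{0}^{\infty} \codim W^{I_{v}^{u}} \, du,$$
and we put $n(W)=\sum_{v} a_{v}(W)$. For an elliptic surface $X$, let $V=T_{l}E \otimes \overline{\Q}_{l}$ and $n(X)=n(V)$. The fiber over $v$ is singular exactly when $a_{v}(V)>0$. The following standard facts come from the Shioda--Tate theorem and Ogg's formula.

\begin{prop}[\cite{SS}, \cite{Ul}] \label{ST}
Let $X$ be an elliptic surface over $k$ with a singular fiber.
\begin{description}
\item[(1)] $E(k(t))$ is the quotient of $NS(X)$ by the zero section and the components of the fibers. In particular it is finitely generated, and $E(K(t))=E(k(t))$ for every algebraically closed field $K \supseteq k$.
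\item[(2)] $0 \leq b_{2}(X)-\rho(X) = n(X)-4-\rank E(k(t))$.
\end{description}
\end{prop}

For the rest of this section $X$ satisfies $(*)$. The next computation is the one which gives the generic rank of an $l$-adic Fourier transform (cf. \cite{La}).

\begin{prop} \label{cond}
We have $n(Y)>n(X)$.
\end{prop}
\begin{proof}
We work over $\Omega$, which does not change $n(X)$. Fix a non-trivial character $\F_{p} \to \overline{\Q}_{l}^{*}$. For $a \in \Omega$, the equation $\wp(w)=at$ then defines a character $\chi_{a}$ of the Galois group of $\Omega(t)$, and $\chi_{a+a'}=\chi_{a}\chi_{a'}$. If $a \neq 0$, then $\chi_{a}$ is unramified outside $\infty$ and has Swan conductor $1$ at $\infty$.

The different of $\Omega(w)/\Omega(t)$ has degree $2p-2$. The formula for the conductor of an induced representation (\cite{Se}, VI.2) gives
$$n(Y)+2(2p-2) = \sum_{m \in \F_{p}} n(V \otimes \chi_{mc}),$$
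that is,
\begin{equation} \label{diff}
n(Y)-n(X) = \sum_{m \in \F_{p}^{*}} \bigl( n(V \otimes \chi_{mc})-4 \bigr).
\end{equation}

Let $\Sigma$ be the set of $a \in \Omega$ such that $V \otimes \chi_{a}$ has a non-zero vector fixed by $I_{\infty}^{1}$. The restrictions of the $\chi_{a}$ to $I_{\infty}^{1}$ are pairwise distinct and $\dim V=2$, so $\Sigma$ has at most two elements. Since $E$ is defined over $k(t)$, the set $\Sigma$ is stable under $\Aut(\Omega/k)$. Every orbit of this group in $\Omega \setminus k$ is infinite, so $\Sigma \subseteq k$.

Hence for $m \neq 0$ we have $mc \notin \Sigma$, and therefore $a_{\infty}(V \otimes \chi_{mc}) \geq 4$. For $v \neq \infty$ we have $a_{v}(V \otimes \chi_{mc})=a_{v}(V)$, and by $(*)$ one of these numbers is positive. So every term of (\ref{diff}) is positive.
\end{proof}

Let $F$ be a field containing $k(t)$. We say that a point $P \in E(F)$ is \emph{moving} if it is not defined over the algebraic closure of $k(t)$ in $F$. The points which are not moving form a subgroup. For an integer $m \neq 0$, the point $mP$ is moving if and only if $P$ is. Being moving is unaffected by field embeddings over $k(t)$. We denote by $\sigma$ the generator $w \mapsto w+1$ of $\Gal(\Omega(w)/\Omega(t))$.

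\begin{prop} \label{move}
The following are equivalent.
\begin{description}
\item[(a)] $\rank E(\Omega(w)) > \rank E(k(t))$.
\item[(b)] There is $P \in E(\Omega(w))$ such that $\sigma P-P$ is moving.
\item[(c)] There are an algebraically closed field $K \supseteq k$ and a non-zero additive polynomial $\Psi \in K[z]$ such that $E(K(z))$, with $t=\Psi(z)$, contains a moving point.
\end{description}
\end{prop}
\begin{proof}
Assume (a). Since $E(\Omega(t))=E(k(t))$, the automorphism $\sigma$ acts non-trivially on $E(\Omega(w)) \otimes \Q$. Choose $P$ such that $Q=\sigma P-P$ has infinite order. We have $\sum_{i=0}^{p-1} \sigma^{i}Q=0$, so $\sigma Q \neq Q$. Hence the coordinates of $Q$ generate $\Omega(w)$ over $\Omega(t)$.

Suppose $Q$ is not moving. Its coordinates generate a finite extension $F_{0}$ of $k(t)$. As $k$ is algebraically closed, $F_{0} \otimes_{k(t)} \Omega(t)$ is a field, and it maps isomorphically onto $\Omega(w)$. Therefore every $k$-automorphism of $\Omega$ extends to an automorphism of $\Omega(w)$ which fixes $t$. We apply an automorphism with $c \mapsto c+1$ to the equation $ct=\wp(w)$ and find
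$$\frac{c+1}{c}\,(w^{p}-w) = (c+1)t \in \wp(\Omega(w)).$$
By Lemma \ref{AS} this forces $(c+1)/c \in k$, which is absurd. So (b) holds.

If (b) holds, then (c) holds with $K=\Omega$ and $\Psi=(z^{p}-z)/c$.

Assume (c), and let $P \in E(K(z))$ be moving. Write $\Psi(z)=\Psi_{0}(z^{p^{r}})$ with $\Psi_{0}$ separable. Multiplication by $p^{r}$ factors over $k(t)$ through the $r$-fold relative Frobenius morphism of $E$, so $p^{r}P \in E(K(z^{p^{r}}))$. We may therefore assume that $\Psi$ is separable.

The group $H=\ker \Psi$ is an elementary abelian $p$-group, so each of its irreducible rational representations has a kernel of index $1$ or $p$. It follows that a non-zero multiple of $P$ is a sum of points defined over subextensions of $K(z)/K(t)$ of degree $1$ or $p$. One of these points is moving. It does not lie in $E(K(t))=E(k(t))$. By Lemma \ref{sub} it lies in $E(K(w'))$, where $\wp(w')=\gamma t$ and $\gamma \in K^{*}$. No non-zero multiple of it lies in $E(k(t))$, so
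$$\rank E(K(w')) > \rank E(k(t)).$$
If $\gamma$ were in $k$, Proposition \ref{ST} would give $E(K(w'))=E(k(w'))$, and this group has no moving point. So $\gamma \notin k$, and there is a $k$-embedding $\Omega \to K$ with $c \mapsto \gamma$. By Proposition \ref{ST} it induces an isomorphism $E(\Omega(w)) \simeq E(K(w'))$. This proves (a).
\end{proof}

\section{Unirationality of additive pull-backs}

\begin{thm} \label{main}
For an elliptic surface $X$ satisfying $(*)$, the following are equivalent.
\begin{description}
\item[(1)] $Y$ is unirational.
\item[(2)] $Y$ is supersingular.
\item[(3)] $\rank E(\Omega(w)) > \rank E(k(t))$.
\item[(4)] $X_{A}$ is unirational for every non-zero additive polynomial $A$ over every algebraically closed extension of $k$.
\end{description}
\end{thm}
\begin{proof}
Statement (1) is a special case of (4), and it implies (2) by Shioda's theorem. If (2) holds, Propositions \ref{ST} and \ref{cond} give
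$$\rank E(\Omega(w)) = n(Y)-4 > n(X)-4 \geq \rank E(k(t)),$$
which is (3).

Now assume (3). By Proposition \ref{ST} this condition persists when $k$ is replaced by an algebraically closed extension. So it is enough to treat a non-zero additive polynomial $A \in k[z]$. By Proposition \ref{move} there is a point $P \in E(\Omega(w))$ such that $Q=\sigma P-P$ is moving. Choose a finite extension $M$ of $k(c)$ with $P \in E(M(w))$. Then $M$ is the function field of a smooth projective curve $B$ over $k$.

\begin{lem} \label{indep}
There is $s \in M$ with the following two properties. The extension $M/L$, where $L=k(s)$, is finite and separable. If $\iota_{1}, \dots , \iota_{n} : M \to L^{sep}$ are its $L$-embeddings, then the elements $c_{i}=\iota_{i}(c)$ are linearly independent over $\F_{p}$ modulo $k$.
\end{lem}
\begin{proof}
Let $b_{1} \in B$ be a pole of $c$. Take $n>2g(B)$ and distinct points $b_{2}, \dots , b_{n}$ at which $c$ is regular. The linear system $|b_{1}+ \cdots +b_{n}|$ has no base point, so there is $s \in M$ whose polar divisor is exactly $b_{1}+ \cdots +b_{n}$. The map $s : B \to \PP^{1}$ has degree $n$ and is unramified over $\infty$. In particular it is separable.

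Embed $L^{sep}$ in an algebraic closure of $k((1/s))$. We number the embeddings so that $\iota_{i}$ is the Laurent expansion at $b_{i}$. Then $c_{1}$ has a pole at $s=\infty$ and $c_{2}, \dots , c_{n}$ do not. Suppose $\sum m_{i}c_{i} \in k$, with $m_{i} \in \F_{p}$ not all zero. The group $\Gal(L^{sep}/L)$ permutes the $\iota_{i}$ transitively, so we may assume $m_{1} \neq 0$. Then the sum has a pole, a contradiction.
\end{proof}

Let $e_{1}, \dots , e_{n}$ be a basis of $M$ over $L$, and let $z, v_{1}, \dots , v_{n}$ be coordinates on $\Ga^{n+1}$. Expanding the equation
$$\wp \Bigl( \sum_{j} v_{j}e_{j} \Bigr) = cA(z)$$
in this basis, we obtain $n$ additive equations with coefficients in $L$. They define a closed subgroup $G \subseteq \Ga^{n+1}$ over $L$. Since $M/L$ is separable, $w_{i}=\sum_{j} v_{j}\iota_{i}(e_{j})$ is an invertible change of coordinates over $L^{sep}$. In the new coordinates $G$ is given by
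\begin{equation} \label{group}
w_{i}^{p}-w_{i} = c_{i}A(z), \qquad i=1, \dots , n.
\end{equation}

\begin{lem} \label{rational}
$G$ is a smooth geometrically integral curve. The extension $\overline{L}(G)/\overline{L}(z)$ is Galois, and its group $\F_{p}^{n}$ acts by translating the $w_{i}$. The field $L(G)$ is contained in a purely transcendental extension of $k$ of transcendence degree two.
\end{lem}
\begin{proof}
By (\ref{group}), $G$ is finite and \'{e}tale over the $z$-line. By Lemmas \ref{AS} and \ref{indep}, the functions $c_{i}A(z)$ are linearly independent over $\F_{p}$ modulo $\wp(\overline{L}(z))$. The first two statements follow. By Proposition \ref{form}, $G$ becomes isomorphic to $\Ga$ over $L'=k(s^{1/p^{m}})$ for some $m$. If $v$ is the resulting coordinate on $G$, then $L(G) \subseteq L'(G)=k(s^{1/p^{m}},v)$.
\end{proof}

We regard $L(G)$ as an extension of $k(t)$ through $t=A(z)$. Let
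$$j_{i} : M(w) \to L^{sep}(G)$$
be the embedding which extends $\iota_{i}$ and sends $w$ to $w_{i}$. By (\ref{group}) it sends $t=(w^{p}-w)/c$ to $A(z)$, so it is an embedding over $k(t)$. Using the group law of $E$, we put
$$T = j_{1}(P)+ \cdots +j_{n}(P) \in E(L^{sep}(G)).$$
The group $\Gal(L^{sep}/L)$ acts on $L^{sep}(G)$ with fixed field $L(G)$, and it permutes the $j_{i}$. Hence $T \in E(L(G))$.

We claim that $T$ is moving. By Lemma \ref{rational} there is an automorphism $\tau$ of $\overline{L}(G)$ over $\overline{L}(z)$ which sends $w_{1}$ to $w_{1}+1$ and fixes the other $w_{i}$. Then
$$\tau T-T = j_{1}(\sigma P-P) = j_{1}(Q).$$
If $T$ were not moving, then $\tau T$ and $\tau T-T$ would not be moving either. But $Q$ is moving, so the claim holds.

Since $k(z)$ is algebraic over $k(t)$, the point $T$ is not algebraic over $k(z)$. It therefore lies over the generic point of the curve $E \otimes_{k(t)} k(z)$, and it defines an embedding of the function field of $X_{A}$ in $L(G)$. By Lemma \ref{rational}, $X_{A}$ is unirational.
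\end{proof}

\begin{cor} \label{countable}
Let $X$ be an elliptic surface over $k$ satisfying $(*)$. Consider the covers $t=A(z)$ with $A \in k[z]$ separable and additive, up to isomorphism over the $t$-line. For all but countably many of them, $X_{A}$ is unirational if and only if it is supersingular.
\end{cor}
\begin{proof}
The surface $X$ comes from an elliptic surface $X_{0}$ over a countable algebraically closed subfield $k_{0}$. The extension $k(z)/k(t)$ is the compositum of finitely many extensions $\wp(w)=\gamma t$, by Lemma \ref{sub}. There are only countably many covers for which all these $\gamma$ lie in $k_{0}$. For any other cover some $\gamma$ is transcendental over $k_{0}$, so $X_{A}$ dominates a constant field extension of the generic Artin--Schreier pull-back $Y_{0}$ of $X_{0}$. If $X_{A}$ is supersingular, then so is $Y_{0}$ by Shioda's theorem. Theorem \ref{main}, applied to $X_{0}$, shows that $X_{A}$ is unirational. The converse is Shioda's theorem.
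\end{proof}

We now apply Theorem \ref{main} to explicit equations. Condition (3) will be verified with polynomial curves which osculate a curve of genus one. We consider three cases, in which $q$ is a power of $p$ and the variables $x,y$ have weights $d_{1},d_{2}$.
$$
\begin{array}{c|c|c|c}
p & q & (d_{1},d_{2}) & d=1+d_{1}+d_{2} \\ \hline
3 & 3 & (1,1) & 3 \\
2 & 4 & (1,2) & 4 \\
5 & 5 & (2,3) & 6
\end{array}
$$

\begin{thm} \label{ex}
In one of these cases, let $f \in k[x,y]$ have weighted degree $d$. Assume that the closure $C$ of the curve $f=0$ in $\PP(1,d_{1},d_{2})$ is smooth and avoids the singular points of this plane. Assume also that $f$ has a critical point. Then the surface
$$A(z)^{q-1}=f(x,y)$$
is unirational for every non-zero additive polynomial $A \in k[z]$.
\end{thm}
\begin{proof}
Let $\tilde{f}(u,x,y)$ be the weighted homogenization of $f$, and consider the family of curves
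$$C_{t} : \tilde{f} = t^{q-1}u^{d}.$$
They are anticanonical curves in the smooth locus of $\PP(1,d_{1},d_{2})$, so their dualizing sheaves are trivial. The generic member is smooth because $C_{0}=C$ is. A point of $C$ on the line $u=0$ lies on every $C_{t}$ and gives a section. We obtain an elliptic surface $X$ which is birational to $t^{q-1}=f(x,y)$, and $X_{A}$ is birational to the surface in the statement.

Let $\lambda$ be a critical value of $f$. It is non-zero since $C$ is smooth. If $t_{0}^{q-1}=\lambda$, the curve $C_{t_{0}}$ is singular. The total space of the family is smooth along $C_{t_{0}}$. Indeed, where $u \neq 0$ the derivative with respect to $t$ does not vanish, and where $u=0$ the curve $C_{t_{0}}$ agrees with $C$ to first order. As $C_{t_{0}}$ has trivial dualizing sheaf, it contains no $(-1)$-curve. So it is a fiber of $X$, and $X$ satisfies $(*)$.

Let $K$ be an algebraic closure of $k(C)$ and let $(x_{0},y_{0}) \in C(K)$ be the generic point. We construct polynomials $x(v), y(v) \in K[v]$, not both constant, with $(x(0),y(0))=(x_{0},y_{0})$ and
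\begin{equation} \label{osc}
f(x(v),y(v)) = v^{q-1}(\alpha v+\beta), \qquad \alpha, \beta \in K.
\end{equation}
For $q=3$ we take a linear parametrization of the tangent line of $C$. In the other two cases $x : C \to \PP^{1}$ has degree two, and it is separable because $C$ has genus one. So near $(x_{0},y_{0})$ the curve is the graph of a power series
$$y = y_{0}+\eta_{1}(x-x_{0})+\eta_{2}(x-x_{0})^{2}+\eta_{3}(x-x_{0})^{3}+ \cdots .$$
For $q=4$ we put
$$x(v)=x_{0}+v, \qquad y(v)=y_{0}+\eta_{1}v+\eta_{2}v^{2}.$$
Then $f(x(v),y(v))$ has degree at most $4$ and is divisible by $v^{3}$. For $q=5$ we may assume, after scaling $x$ and $y$, that the part of $f$ of weighted degree $6$ is $y^{2}-x^{3}$. We choose $\mu \in K$ with $\mu^{3}=(2\mu\eta_{2}+\eta_{3})^{2}$ and put
\begin{align*}
x(v) &= x_{0}+v+\mu v^{2}, \\
y(v) &= y_{0}+\eta_{1}v+(\mu\eta_{1}+\eta_{2})v^{2}+(2\mu\eta_{2}+\eta_{3})v^{3}.
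\end{align*}
Then $f(x(v),y(v))$ is divisible by $v^{4}$, and it has degree at most $5$ by the choice of $\mu$. This gives (\ref{osc}) in all three cases.

The curve $C$ is not rational, so $(\alpha,\beta) \neq (0,0)$. Moreover $x(v)$ and $y(v)$ are algebraically independent over $k$. For an irreducible polynomial over $k$ which vanishes on them also vanishes at $(x_{0},y_{0})$. It is then a scalar multiple of $f$, contrary to $(\alpha,\beta) \neq (0,0)$.

Let $z$ be a new variable, and substitute
$$
\begin{array}{lll}
v=(z^{q-1}-\beta)/\alpha, & t=zv=(z^{q}-\beta z)/\alpha & \textrm{if } \alpha \neq 0, \\[0.1cm]
v=z, & t=\beta^{1/(q-1)}z & \textrm{if } \alpha=0.
\end{array}
$$
In both cases $t$ is a non-zero additive polynomial in $z$, and $t^{q-1}=f(x(v),y(v))$ by (\ref{osc}). So $(x(v),y(v))$ is a point of $E(K(z))$. It is moving, because its coordinates are algebraically independent over $k$. Thus condition (c) of Proposition \ref{move} holds, and Theorem \ref{main} applies.
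\end{proof}

\begin{cor} \label{list}
Let $A \in k[z]$ be a non-zero additive polynomial. The following surfaces are unirational.
\begin{description}
\item[(1)] $A(z)^{2}=f(x,y)$, where $p=3$ and $f$ is a general cubic polynomial.
\item[(2)] $y^{2}=x^{3}+ax+b+A(z)^{4}$, where $p=5$ and $4a^{3}+27b^{2} \neq 0$.
\item[(3)] $A(z)y^{2}=g(x)$, where $p>2$ and $y^{2}=g(x)$ is a supersingular elliptic curve in Weierstrass form.
\end{description}
\end{cor}
\begin{proof}
A general plane cubic is smooth. Having a non-degenerate critical point is an open condition on a polynomial of degree at most $3$, and $xy$ satisfies it. So (1) follows from Theorem \ref{ex}. So does (2), because $y^{2}-x^{3}-ax-b$ has a critical point where $y=3x^{2}+a=0$.

For (3), let $E_{0}$ be the curve $y^{2}=g(x)$ and let $X$ be the elliptic surface $ty^{2}=g(x)$. Its singular fibers are of type $I_{0}^{*}$ and lie over $0$ and $\infty$. So $(*)$ holds, $n(X)=4$, and $E(k(t))$ has rank $0$ by Proposition \ref{ST}. The points of $E(\Omega(w))$ correspond to the morphisms from the curve
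$$D : \xi^{2}=(w^{p}-w)/c$$
to $E_{0}$ which carry the involution $\xi \mapsto -\xi$ to $-1$. Hence $E(\Omega(w))$ contains $\Hom(\Jac D,E_{0})$. The curve $D$ has genus $(p-1)/2 \geq 1$ and is dominated by the Hermitian curve $\zeta^{p+1}=w^{p}-w$. The latter is isomorphic to the Fermat curve of degree $p+1$, whose Jacobian is isogenous to a power of a supersingular elliptic curve (\cite{SK}). All supersingular elliptic curves over $\Omega$ are isogenous, so $\Hom(\Jac D,E_{0})$ has positive rank. This is condition (3) of Theorem \ref{main}.
\end{proof}

\begin{rem}
In Corollary \ref{list} (2), suppose that $a \neq 0$ and that $A$ is separable of degree $5^{m}$ with $m \geq 1$. The discriminant $4a^{3}+27(b+A(z)^{4})^{2}$ then has $8 \cdot 5^{m}$ simple zeros. So the surface has Kodaira dimension one, and its geometric genus tends to infinity with $m$. Its $j$-invariant has degree $8 \cdot 5^{m}>12$, so no base change of the fibration is a rational surface.
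\end{rem}

\begin{rem}
The proof of Theorem \ref{main} needs a cover which varies in a family. It gives no information when $X_{A}$ is supersingular only for special $A$ defined over the algebraic closure of the field of definition of $X$. In particular it does not decide whether every supersingular elliptic surface with a section is unirational. The section is needed for the group law, and our results leave open the case of K3 surfaces of Artin invariant $10$, which is the case remaining after \cite{Zo}.
\end{rem}

\end{document}
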